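\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\whp}{w.h.p\@.}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\minrank}{min-rank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Sharp Asymptotics for the Minrank of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minrank of a graph $G$ over a field is the least rank of a matrix that is nonzero on the diagonal and vanishes on the non-edges of $G$. It is at most $\chi(\overline G)$. We show that if $n^{-1}\le p\le 1-3/n$ and $d=n(1-p)$, then with high probability the minrank of $G(n,p)$ is at least
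$\frac{n\log(1/p)}{2\log d+O(\log\log d)}$
over all fields simultaneously. This is asymptotically sharp whenever $d\to\infty$ and $p\ge n^{-o(1)}$. In particular, the minrank of $G(n,1/2)$ is $(1+o(1))\frac{n}{2\log_2 n}$, which answers a question of Alon, Balla, Gishboliner, Mond, and Mousset. We also determine the order of magnitude of the minrank for all $p$, covering the range left open in their work. The proof uses matroid intersection to choose a sparse basis, together with two new bounds for the number of zero-patterns of sparse matrices of low rank.
\end{abstract}

\section{Introduction}
This paper concerns the typical value of the following graph parameter.

\begin{definition}
A square matrix $M$, indexed by the vertices of a graph $G$, \emph{fits} $G$ if $M_{i,i}\ne0$ for all $i$, and $M_{i,j}=0$ for all $i\ne j$ with $ij\notin E(G)$. For a field $\F$, the least rank of a matrix over $\F$ that fits $G$ is denoted by $\minrank_\F(G)$.
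\end{definition}

Haemers \cite{Ha} introduced the minrank as a bound on the Shannon capacity. Over $\F_2$ it is the optimal length of a linear index code \cite{BBJK}, and over $\mathbb R$ it is a lower bound for the dimension of an orthogonal representation. A partition of $G$ into cliques gives a fitting matrix made of all-ones blocks, so
\begin{equation}\label{eq:cover}
\minrank_\F(G)\le\chi(\overline G).
\end{equation}

The study of the minrank of the random graph $G(n,p)$ goes back to questions of Knuth \cite{Kn} and of Lubetzky and Stav \cite{LS}. For constant $p$ and a fixed finite field, Haviv and Langberg \cite{HL} obtained the bound $\Omega(\sqrt n)$. Golovnev, Regev, and Weinstein \cite{GRW} then showed that the correct order is $n/\log n$. Alon, Balla, Gishboliner, Mond, and Mousset \cite{ABGMM} extended this to every field $\F$, proving that for $p\ge n^{-1}$, with high probability (\whp),
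\[
\minrank_\F(G(n,p))\ge\frac{n\log(1/p)}{80\log n}.
\]
As far as we know, this is the best previous bound for arbitrary fields. It leaves two problems, both pointed out in \cite[Section 5]{ABGMM}. The first is to decide whether \eqref{eq:cover} is an asymptotic equality for $G(n,1/2)$ over $\mathbb R$. The second is the range $\omega(n^{-1})\le1-p\le n^{-1+o(1)}$, where the two bounds differ by an unbounded factor. Our main result settles both. Logarithms are natural unless a base is indicated.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $p=p(n)$ satisfy $n^{-1}\le p\le1-3/n$, and put $d=n(1-p)$. Then \whp{} the graph $G=G(n,p)$ satisfies
\[
\minrank_\F(G)\ge\frac{n\log(1/p)}{2\log d+C\log\log d}
\qquad\text{for every field }\F.
\]
\end{theorem}

Comparing with the chromatic number, we obtain the following.

\begin{theorem}\label{thm:chi}
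Let $p=p(n)\in[0,1]$, $d=n(1-p)$ and $G=G(n,p)$. Then \whp{} the following hold for all fields $\F$ simultaneously.
\begin{enumerate}
\item[(i)] $\minrank_\F(G)\ge c\,\chi(\overline G)$, where $c>0$ is an absolute constant. If $d\to\infty$, then one can take $c=2/3-o(1)$.
\item[(ii)] If $d\to\infty$ and $p\ge n^{-o(1)}$, then
\[
\minrank_\F(G)=(1+o(1))\chi(\overline G)=(1+o(1))\frac{n\log(1/p)}{2\log d}.
\]
\item[(iii)] If $p\le n^{-1+o(1)}$, then $\minrank_\F(G)=(1+o(1))\chi(\overline G)$.
\end{enumerate}
\end{theorem}

Our starting point is the strategy of \cite{GRW,ABGMM}: pass to a principal submatrix with sparse row and column bases, and count the zero-patterns that such bases can generate. Three changes are needed to reach the correct constant. First, matroid intersection lets us use one set of indices for both bases, and listing the edges that meet this set accounts exactly for the main term. Second, we show that the \emph{values} of the entries do not add to the main term. For large $p$ this follows from a factorization with few variables of high degree, and for small $p$ from testing many entries with a single minor. Third, we count zero-patterns only on a random set of positions, which replaces $\log n$ by $\log d$. This last step is a form of the double sampling argument of Vapnik and Chervonenkis \cite{VC}.

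\subsection{Remarks}

\begin{remark}[Two special cases]
Theorem \ref{thm:main} and Lemma \ref{lem:upper} below show that \whp, over every field,
\[
\minrank_\F(G(n,1/2))=\frac{n}{2\log_2n+O(\log\log n)}.
\]
If $d\to\infty$ arbitrarily slowly and $d=o(n)$, then the minrank of $G(n,1-d/n)$ is \whp{} $(1+o(1))\frac d{2\log d}$. The bound of \cite{ABGMM} is trivial here when $d\le\log n$.
\end{remark}

\begin{remark}[The remaining range]
For $p=n^{-\alpha+o(1)}$ with fixed $0<\alpha<1$, we do not determine the leading constant in general. Our upper and lower bounds for $n/\minrank_\F(G)$ then differ by at most $1+o(1)$; see Section \ref{sec:conclusion}.
\end{remark}

\paragraph{Paper organization}
Section \ref{sec:prelim} develops the linear algebra and the two counting lemmas. Theorems \ref{thm:main} and \ref{thm:chi} are proved in Section \ref{sec:proof} and applied to geometric representations in Section \ref{sec:geom}. Open problems appear in Section \ref{sec:conclusion}.

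\section{Preliminaries}\label{sec:prelim}
Throughout, $n$ is sufficiently large, $\ell=\log n$, and all implicit constants are absolute. We write $M[I,J]$ for the submatrix of $M$ with rows $I$ and columns $J$. For integers $a,u\ge0$ and a real $x>0$ with $x\ge a$, we have
\begin{equation}\label{eq:binom}
\binom{a+u}{a}\le\bigl(3(1+u/x)\bigr)^x,
\end{equation}
since this is standard for $x=a$ and the right side increases with $x$. The right side also bounds the number of subsets of size at most $x$ in a set of size $u$.

\subsection{Balanced matrices}

\begin{definition}
Let $M$ be a matrix with nonzero diagonal entries, whose rows and columns are indexed by a nonempty set $U\subseteq[n]$. Its \emph{ratio} is $\rho(M)=|U|/\rank M$. Its \emph{graph} $F(M)$ has vertex set $U$, and distinct $i,j$ are adjacent if $M_{i,j}\ne0$ or $M_{j,i}\ne0$. We call $M$ \emph{balanced} if $F(M)$ is connected and no principal submatrix of $M$ has a larger ratio. We call $M$ \emph{almost regular} if it is balanced and the maximum degree of $F(M)$ is at most $2\ell^2$ times its average degree.
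\end{definition}

Thus $M$ fits $G[U]$ if and only if $F(M)\subseteq G$.

\begin{lemma}\label{lem:sub}
Every $M$ as above has a balanced principal submatrix of ratio at least $\rho(M)$, and an almost regular principal submatrix of ratio at least $(1-2/\ell)\rho(M)$.
\end{lemma}

\begin{proof}
Take a smallest principal submatrix of maximum ratio. Its graph is connected, because some block of a block diagonal matrix has ratio at least that of the whole matrix. This proves the first assertion.

Suppose that a balanced matrix is not almost regular, and delete all vertices whose degree exceeds half of the maximum degree. They form at most an $\ell^{-2}$ fraction of the vertices. Then pass to a balanced principal submatrix as above. The maximum degree has at least halved, and the new ratio is at least $1-\ell^{-2}$ times the old one. This can be repeated at most $\log_2n+1\le2\ell$ times, and the second assertion follows.
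\end{proof}

Suppose that $M$ has rank $k$, that $B_1$ indexes a row basis, and that $B_2$ indexes a column basis. Then $M=M[U,B_2]R$ for some matrix $R$. Since $M[B_1,U]=M[B_1,B_2]R$ has rank $k$, the matrix $M[B_1,B_2]$ is invertible, and
\begin{equation}\label{eq:cross}
M=M[U,B_2]\,M[B_1,B_2]^{-1}M[B_1,U].
\end{equation}
A \emph{common basis} is a set $D\subseteq U$ that indexes both a row basis and a column basis.

We use the matroid intersection polytope theorem of Edmonds \cite{Ed}. For two matroids on $U$ with rank functions $r_1,r_2$, it states that the convex hull of the indicator vectors of their common independent sets is
\[
\Bigl\{y\in\mathbb R_{\ge0}^U:\ \sum_{i\in A}y_i\le\min\{r_1(A),r_2(A)\}\text{ for all }A\subseteq U\Bigr\}.
\]
The next lemma takes the place of the sparse basis lemma of \cite{GRW}. Its role is similar to that of tree packings in Karger's count of small cuts \cite{Ka}.

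\begin{lemma}\label{lem:basis}
Let $M$ be balanced of ratio $\rho$, and let $F(M)$ have $m$ vertices and $f$ edges.
\begin{enumerate}
\item[(a)] There is a random common basis $D$ with $\Pr[i\in D]=1/\rho$ for every $i\in U$.
\item[(b)] We have $2f\ge\rho(m-1)$ and $2f+m\ge\rho m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=m/\rho$ be the rank of $M$, and let $r_1,r_2$ be the rank functions of its rows and of its columns. For every $A\subseteq U$,
\[
\min\{r_1(A),r_2(A)\}\ge\rank M[A,A]\ge|A|/\rho.
\]
By Edmonds' theorem, the constant vector $1/\rho$ is a convex combination of indicator vectors of common independent sets. Its coordinates sum to $k$, so every set in this combination has size $k$. This proves (a).

Let $D$ be a common basis. We claim that the edges of $F(M)$ meeting $D$ form a connected graph on $U$. Otherwise $M[U,D]$, $M[D,D]$ and $M[D,U]$ are all block diagonal with respect to some nontrivial partition of $U$. By \eqref{eq:cross}, so is $M$, contradicting the connectivity of $F(M)$. Hence $\sum_{i\in D}\deg(i)\ge m-1$. Taking expectations gives $2f/\rho\ge m-1$. The last inequality follows since $m\ge\rho$.
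\end{proof}

\subsection{Zero-patterns over all fields}
The following is Nelson's variant \cite{Ne} of the argument of R\'onyai, Babai, and Ganapathy \cite{RBG}, stated for two groups of variables. The \emph{norm} of an integer polynomial is the sum of the absolute values of its coefficients. It is submultiplicative.

\begin{lemma}\label{lem:poly}
Let $g_1,\dots,g_L$ be integer polynomials in $a+b$ variables, of norm at most $H$, of degree at most $u$ in the first $a$ variables, and of degree at most $v$ in the other $b$ variables. Suppose that for each $i$ there is a point $z_i$, over some field $\F_i$, such that $g_i(z_i)\ne0$ and $g_j(z_i)=0$ for all $j<i$. Then
\[
L\le\binom{a+u}{a}\binom{b+v}{b}\log_2(3LH).
\]
\end{lemma}

\begin{proof}
The $2^L$ subset sums of the $g_i$ are distinct. Indeed, if $i$ is the largest index on which two subsets differ, then the two sums differ at $z_i$. Each sum has integer coefficients in $[-LH,LH]$ on a fixed set of $N=\binom{a+u}a\binom{b+v}b$ monomials. Thus $2^L\le(3LH)^N$.
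\end{proof}

As observed by Hall, Hogben, Martin, and Shader \cite{HHMS}, arguments of this kind give better bounds for patterns with few nonzero entries. Both of our counting lemmas exploit this.

\subsection{Matrices of large ratio}

\begin{lemma}\label{lem:large}
Let $\ell\le w\le n$, let $x,K\ge1$, and let $\Gamma$ be a graph on $[n]$. Consider all balanced matrices $M$, over all fields, such that $\rho(M)\ge w$ and the numbers $m,f$ of vertices and edges of $F(M)$ satisfy $2f+m\le xw$. Then the number of distinct sets $E(F(M))\cap E(\Gamma)$ of size at most $Kx$ is at most $\bigl(O(K^2n/w)\bigr)^x$.
\end{lemma}

\begin{proof}
Let $M$ be such a matrix, with index set $U$ and rank $k$. Lemma \ref{lem:basis}(b) gives $m\le x$, and so $k\le x/w$. By Lemma \ref{lem:basis}(a), we can fix a common basis $D$ for which
\[
P=\{(i,j)\in U\times D:\ i=j\text{ or }ij\in E(F(M))\}
\]
has size at most $(2f+m)/w\le x$. The set $P$ contains the support of $M[U,D]$, and its transpose contains the support of $M[D,U]$.

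Now draw two independent common bases $B_1,B_2$ as in Lemma \ref{lem:basis}(a). Each of $M[B_1,D]$ and $M[D,B_2]$ has at most $|P|/w\le x/w$ nonzero entries in expectation. For $M[B_1,B_2]$ the expectation is at most $(2f+m)/w^2\le x/w$. Fix $B_1,B_2$ so that these three invertible matrices have at most $3x/w$ nonzero entries in total. By \eqref{eq:cross},
\[
M[D,D]=M[D,B_2]\,M[B_1,B_2]^{-1}M[B_1,D].
\]
Inverting this, and applying \eqref{eq:cross} with both bases equal to $D$, gives
\begin{equation}\label{eq:five}
M=M[U,D]\;M[B_1,D]^{-1}\,M[B_1,B_2]\,M[D,B_2]^{-1}\;M[D,U].
\end{equation}

Identify each of $D,B_1,B_2$ with $[k]$ in increasing order. The \emph{template} of $M$ consists of $k$, the set $P\subseteq[n]\times[k]$, and the supports in $[k]\times[k]$ of $M[B_1,D]$, $M[B_1,B_2]$ and $M[D,B_2]$. By \eqref{eq:binom} and the inequalities $nk/x\le n/w$ and $w\ge\ell$, the number of templates is at most
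\[
x\cdot(6n/w)^x\cdot(3n^2+1)^{3x/\ell}=\bigl(O(n/w)\bigr)^x.
\]
It remains to show that each template gives at most $(O(K))^{2x}$ of the sets in question.

Fix a template. Let $X$ be the $n\times k$ matrix with variables in the positions $P$ and zeros elsewhere. Define the $k\times n$ matrix $Y$ from the transpose of $P$, and $Q_1,Q_2,Q_3$ from the three supports, in the same way. All variables are distinct. Put
\[
\Phi=X\adj(Q_1)\,Q_2\adj(Q_3)\,Y.
\]
Each entry of $\Phi$ has degree at most $2$ in the variables of $X,Y$, degree at most $2k$ in those of $Q_1,Q_2,Q_3$, and norm at most $k^4(k!)^2$. By \eqref{eq:five}, each $M$ with this template determines a point at which $\Phi$ is a nonzero multiple of $M$, padded with zeros outside $U\times U$.

Let $T_1,\dots,T_L$ be the distinct sets of size at most $Kx$ arising from this template, in nonincreasing order of size. Choose a matrix $M_i$ giving $T_i$, and let $z_i$ be its point. For each edge of $T_i$, choose one of the two corresponding entries of $\Phi$ that is nonzero at $z_i$, and let $g_i$ be the product of the chosen entries. Then $g_i(z_i)\ne0$. If $j<i$, then $T_j$ contains an edge outside $T_i$. This is an edge of $\Gamma$, so it is not an edge of $F(M_i)$, and therefore $g_j(z_i)=0$.

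Each $g_i$ has degree at most $2Kx$ in the at most $2x$ variables of $X,Y$, and degree at most $n^3$ in the at most $3x/\ell$ other variables. All $T_i$ are graphs on the at most $x$ indices of nonzero rows of $X$. Hence $L\le2^{x^2}$, and each $g_i$ has norm at most $H=(k^4(k!)^2)^{x^2}$. In particular, $\log_2(3LH)\le 2^{O(x)}$. Lemma \ref{lem:poly} and \eqref{eq:binom} now give
\[
L\le\bigl(3(1+K)\bigr)^{2x}(n^3+1)^{3x/\ell}\,2^{O(x)}=(O(K))^{2x}.\qedhere
\]
\end{proof}

\subsection{Matrices of small ratio}
When $w$ is bounded, the middle factors in \eqref{eq:five} contain too many variables. We then keep the degree down by multiplying minors instead of single entries. Call $Z\subseteq U\times U$ an \emph{$(s,\Delta)$-pattern} if $|Z|=s$ and $Z$ has at most $\Delta$ elements in each row and each column.

\begin{lemma}\label{lem:minors}
Let $|U|=m\ge2$, let $s,\Delta\ge1$ and $0<\varepsilon<1$, and let $Z$ be an $(s,\Delta)$-pattern. There are pairs $(I_1,J_1),\dots,(I_\tau,J_\tau)$ of subsets of $U$ such that:
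\begin{enumerate}
\item[(a)] $\tau=O(\varepsilon^{-2}\Delta^2\log m)$ and $\sum_t|I_t|=O(\varepsilon^{-1}s\log m)$;
\item[(b)] for each $t$, the set $Z\cap(I_t\times J_t)$ is a perfect matching between $I_t$ and $J_t$;
\item[(c)] for each $(s,\Delta)$-pattern $Z'$ with $|Z\setminus Z'|\ge\varepsilon s$, there are $t$ and $i\in I_t$ with $Z'\cap(\{i\}\times J_t)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=\lfloor\varepsilon s/(32\Delta^2)\rfloor$. If $\varepsilon h<100$, then $s=O(\varepsilon^{-2}\Delta^2)$, and we take the pairs $(\{i\},\{j\})$ with $(i,j)\in Z$. So assume $\varepsilon h\ge100$.

Sample $(i_1,j_1),\dots,(i_h,j_h)$ from $Z$ uniformly and independently. Keep the index $a$ if there is no $b\ne a$ with $(i_a,j_b)\in Z$ or $(i_b,j_a)\in Z$. Let $I$ and $J$ consist of the $i_a$ and the $j_a$, respectively, for the kept indices $a$. The kept samples lie in distinct rows and columns, and $(I,J)$ satisfies (b).

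Fix $Z'$ as in (c). Say that $a\ne b$ \emph{clash} if $(i_a,j_b)$ or $(i_b,j_a)$ belongs to $Z\cup Z'$. Given one sample, at most $4\Delta^2$ values of another sample produce a clash with it. So, conditionally on the earlier samples, an index clashes with an earlier one with probability at most $4\Delta^2h/s\le\varepsilon/8$. By Chernoff's inequality, with probability at least $1-e^{-\varepsilon h/24}$, fewer than $\varepsilon h/4$ indices clash with an earlier one. By symmetry the same holds with ``later'' in place of ``earlier''. Also, with probability at least $1-e^{-\varepsilon h/8}$, more than $\varepsilon h/2$ samples lie outside $Z'$.

Hence, except with probability $3e^{-\varepsilon h/24}\le e^{-\varepsilon h/48}$, some index $a$ has $(i_a,j_a)\notin Z'$ and clashes with no other index. For this $a$ we have $i_a\in I$ and $Z'\cap(\{i_a\}\times J)=\emptyset$.

Take $\tau=\lfloor96s\log m/(\varepsilon h)\rfloor+1$ independent copies of $(I,J)$. There are at most $m^{2s}$ choices of $Z'$, and $m^{2s}e^{-\varepsilon h\tau/48}<1$, so (c) holds with positive probability. Finally, (a) follows from $\varepsilon s/(64\Delta^2)\le h\le s$ and $|I_t|\le h$.
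\end{proof}

\begin{lemma}\label{lem:small}
There is an absolute constant $C_1$ with the following property. Let $2\le w\le5\ell$, let $m,f$ be integers, and put $x=2f/w$. The number of graphs with $m$ vertices and $f$ edges that equal $F(M)$ for some almost regular $M$, over some field, with $\rho(M)\ge w$, is at most
\[
\frac nm\,\bigl(n\ell^{C_1}\bigr)^x.
\]
There are no such graphs unless $1\le m-1\le x$.
\end{lemma}

\begin{proof}
The last assertion follows from $m\ge\rho(M)\ge2$ and Lemma \ref{lem:basis}(b). So we may assume $m/2\le m-1\le x\le m^2$. For each $M$ under consideration, the average degree $xw/m$ of $F(M)$ is at least $1$. Thus the support of $M$ is an $(s,\Delta)$-pattern, where
\[
s\le2f+m\le6\ell x\qquad\text{and}\qquad\Delta=15\ell^3x/m.
\]
By Lemma \ref{lem:basis}(a), $M$ has a common basis $D$ with $\sum_{i\in D}\deg(i)\le x$. This time the \emph{template} of $M$ consists of $s$, the index set $U$, the set $D$, and the set $E_D$ of edges of $F(M)$ meeting $D$. By \eqref{eq:binom}, the number of templates is at most
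\begin{equation}\label{eq:templates}
m^2\,(3n/m)^m\,2^m\,(6m^2/x)^x\le2^{O(x)}(n/m)^m(m^2/x)^x.
\end{equation}

Fix a template and put $\varepsilon=\ell^{-2}$. Among the supports of matrices with this template, choose a maximal family $Z_1,\dots,Z_L$ with $|Z_i\setminus Z_j|\ge\varepsilon s$ for all $i\ne j$. All these supports have size $s$, so each of them differs from some $Z_i$ in fewer than $2\varepsilon s\le12x/\ell$ positions. Their total number is therefore at most
\begin{equation}\label{eq:balls}
L\,(m^2+1)^{12x/\ell}\le2^{O(x)}L.
\end{equation}

To bound $L$, let $X$, $Y$ and $A$ be matrices indexed by $U\times D$, $D\times U$ and $D\times D$, respectively. Each has a variable in position $(i,j)$ if $i=j$ or $ij\in E_D$, and zero otherwise. All variables are distinct, and each of the three matrices contains at most $x+m\le3x$ of them. For $I,J\subseteq U$ of equal size, define
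\[
\phi_{I,J}=\det\begin{pmatrix}A&Y[D,J]\\X[I,D]&0\end{pmatrix}.
\]
This polynomial has degree at most $2|I|$ in the variables of $X,Y$, degree at most $m$ in those of $A$, and norm at most $(2m)!$. A matrix $M$ with our template determines the point $X=M[U,D]$, $Y=M[D,U]$, $A=M[D,D]$. By \eqref{eq:cross} and the Schur complement formula, the value of $\phi_{I,J}$ at this point is
\[
(-1)^{|I|}\det M[D,D]\cdot\det M[I,J].
\]

Let $z_i$ be the point of a matrix with support $Z_i$. Apply Lemma \ref{lem:minors} to $Z_i$, and put $g_i=\prod_t\phi_{I_t,J_t}$. Part (b) of that lemma gives $g_i(z_i)\ne0$, and part (c) gives $g_i(z_j)=0$ for $j\ne i$. By part (a), $g_i$ has $O(\ell^{11}x^2/m^2)$ factors, degree $O(\ell^4x)$ in the variables of $X,Y$, and degree $O(\ell^{11}x^2/m)$ in those of $A$. Since $L\le2^{m^2}$, the logarithmic factor in Lemma \ref{lem:poly} is at most $(\ell x)^{O(1)}$. That lemma and \eqref{eq:binom} yield
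\[
L\le\bigl(O(\ell^4)\bigr)^{6x}\,\bigl(O(\ell^{11}x/m)\bigr)^{x+m}\,(\ell x)^{O(1)}\le\ell^{O(x)}(x/m)^x,
\]
where we used $x/m\ge1/2$ and $(x/m)^m\le e^x$.

Combining this with \eqref{eq:templates} and \eqref{eq:balls}, and using $m\le x+1$, we find that the number of graphs is at most
\[
\ell^{O(x)}(n/m)^m\,m^x\le\ell^{O(x)}(n/m)^{x+1}m^x=\frac nm\bigl(n\ell^{O(1)}\bigr)^x.\qedhere
\]
\end{proof}

\section{The Minrank of Random Graphs}\label{sec:proof}
In this section $G=G(n,p)$, $q=1-p$, $d=nq$ and $\lambda=\log(1/p)$. Note that $q\le\lambda\le q/p$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Case 1: $p\ge1/2$.}
We may assume that $d$ exceeds a large absolute constant $d_0$. Indeed, for $3\le d\le d_0$ the claimed bound is below $1$ once $C$ is large enough. Put
\[
\kappa=\log d,\qquad w=\frac{2\kappa+8\log\kappa}{\lambda},\qquad\theta=\min\{1,\lambda\kappa\}.
\]
Since $q\le\lambda\le2q$, and $(\log t)/t$ decreases for $t\ge3$, we have
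\begin{equation}\label{eq:param}
\kappa\le\ell\le n\kappa/d\le w\le n\qquad\text{and}\qquad\kappa\le\theta w\le3\kappa^2.
\end{equation}
Let $\mathcal B$ be the event that $F(M)\subseteq G$ for some balanced $M$, over some field, with $\rho(M)\ge w$. By Lemma \ref{lem:sub}, it suffices to show that $\Pr[\mathcal B]=o(1)$.

Let $R=G(n,\theta)$ be independent of $G$, and put $\Gamma=\overline G\cup R$. For an integer $x\ge w$, let $\mathcal T_x(\Gamma)$ consist of those sets counted in Lemma \ref{lem:large}, with $K=3\kappa^2$, whose size is at least $(1-6/\kappa)\theta xw/2$. This family is determined by $\Gamma$. By that lemma and \eqref{eq:param},
\begin{equation}\label{eq:traces}
|\mathcal T_x(\Gamma)|\le\bigl(O(d\kappa^3)\bigr)^x.
\end{equation}
Let $\mathcal B'$ be the event that $T\subseteq E(G)$ for some $x\ge w$ and some $T\in\mathcal T_x(\Gamma)$.

We claim that $\Pr[\mathcal B']\ge\frac34\Pr[\mathcal B]$. Fix a graph $G$ satisfying $\mathcal B$ and a matrix $M$ witnessing this. Let $F(M)$ have $m$ vertices and $f$ edges, and put $x=\lceil(2f+m)/w\rceil$. Lemma \ref{lem:basis}(b) gives $x\ge m\ge w$, and hence
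\[
xw\ge2f\ge xw-w-x\ge(1-2/\kappa)xw.
\]
In particular, $\theta f\ge\kappa^2/4$ by \eqref{eq:param}. The set $T=E(F(M))\cap E(\Gamma)$ is contained in $E(G)$ and equals $E(F(M))\cap E(R)$. So $|T|$ is binomial with parameters $f$ and $\theta$. By Chebyshev's inequality, it is within $4\theta f/\kappa$ of $\theta f$ with probability at least $3/4$. In that case
\[
(1-6/\kappa)\theta xw/2\le|T|\le\theta xw\le Kx,
\]
so $T\in\mathcal T_x(\Gamma)$. This proves the claim.

Now condition on $\Gamma$. The edges of $\Gamma$ then belong to $G$ independently, each with probability $p'=p\theta/(p\theta+q)$. We have
\[
\theta\log(1/p')\ge(1-1/\kappa)\lambda.
\]
This is clear if $\theta=1$, as then $p'=p$. If $\theta=\lambda\kappa$, it follows from $1/p'=1+q/(p\theta)\ge1+1/\kappa$. Thus a given $T\in\mathcal T_x(\Gamma)$ is contained in $E(G)$ with conditional probability at most
\[
\exp\bigl(-(1-7/\kappa)\lambda wx/2\bigr)=\exp\bigl(-(1-7/\kappa)(\kappa+4\log\kappa)x\bigr)\le\bigl(O(d^{-1}\kappa^{-4})\bigr)^x.
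\]
By \eqref{eq:traces}, if $d_0$ is large enough, then
\[
\Pr[\mathcal B']\le\sum_{x\ge w}\bigl(O(1/\kappa)\bigr)^x\le\sum_{x\ge\ell}2^{-x}=o(1).
\]

\medskip\noindent
\emph{Case 2: $n^{-1}\le p<1/2$.}
Put
\[
w=\frac{2\ell+(2C_1+6)\log\ell}{\lambda}.
\]
Then $2\le w\le5\ell$ and $p^{w/2}=n^{-1}\ell^{-C_1-3}$. Call a vertex \emph{exceptional} if it lies in a subgraph of $G$ of the form $F(M)$, where $M$ is almost regular, over any field, and $\rho(M)\ge w$. By Lemma \ref{lem:small}, the expected number of exceptional vertices is at most
\[
\sum_{m,f}m\cdot\frac nm\bigl(n\ell^{C_1}\bigr)^{x}p^f=n\sum_{m,f}\ell^{-3x},
\]
where $x=2f/w$ and the sums run over the pairs with $1\le m-1\le x$. For an integer $j\ge1$, at most $j(w/2+1)\le3j\ell$ of these pairs have $j\le x<j+1$. So the expectation is $O(n/\ell^2)$, and \whp{} at most $n/\ell$ vertices are exceptional.

Assume that this holds. Let $W\subseteq[n]$, and let $M$ fit $G[W]$ over some field. Delete the rows and columns of the exceptional vertices. By Lemma \ref{lem:sub}, the remaining matrix, if nonempty, has ratio less than $w/(1-2/\ell)$. Its rank is therefore at least $(1-2/\ell)(|W|-n/\ell)/w$. We conclude that \whp{}
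\begin{equation}\label{eq:hereditary}
\minrank_\F(G[W])\ge\frac{|W|-3n/\ell}{w}\qquad\text{for all }W\subseteq[n]\text{ and all }\F.
\end{equation}
Taking $W=[n]$ completes the proof, since $\ell-1\le\log d\le\ell$ in this case.
\end{proof}

For Theorem \ref{thm:chi} we need an upper bound on $\chi(\overline G)$ when $p$ is small. It follows from the usual argument of Bollob\'as \cite{Bo}; see also \cite{IK} for the case $p=n^{-o(1)}$.

\begin{lemma}\label{lem:upper}
Let $\ell^9/n\le p\le1/2$ and $r=\lfloor2\log(n/\ell^9)/\lambda\rfloor$. Then $2\le r\le3\ell$, and \whp{} $\chi(\overline G)\le n/r+n/\ell^2$.
\end{lemma}

\begin{proof}
The bounds on $r$ are immediate, and $p^{r/2}\ge\ell^9/n$. Fix a set of $u=\lceil n/\ell^2\rceil$ vertices. Let $\mu$ be the expected number of $r$-cliques in it. Let $\nu$ be the expected number of ordered pairs of such cliques, possibly equal, that share an edge. Then
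\[
\frac{\nu}{\mu^2}\le\sum_{j=2}^r\Bigl(\frac{r^2}u\Bigr)^jp^{-\binom j2}\le\frac{r^2}u\sum_{j\ge2}\Bigl(\frac{r^2}{up^{r/2}}\Bigr)^{j-1}=O\Bigl(\frac1{n\ell}\Bigr).
\]
By Janson's inequality \cite{JLR}, the set contains no $r$-clique with probability at most $e^{-\mu^2/(2\nu)}=o(2^{-n})$. So \whp{} every set of $u$ vertices contains an $r$-clique. Remove $r$-cliques until fewer than $u$ vertices remain, and cover the rest by singletons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chi}]
By passing to subsequences, we may assume that one of the following four cases holds.

\smallskip\noindent
\emph{Case 1: $p\ge1/2$.}
If $d\to\infty$, then \whp{} $\chi(\overline G)=(1+o(1))n\lambda/(2\log d)$, by the theorems of Bollob\'as \cite{Bo} and \L uczak \cite{Lu}. This matches Theorem \ref{thm:main}. Suppose instead that $d$ is bounded. By \cite{Lu}, there is an absolute constant $d_1\ge3$ such that \whp{} $\chi(\overline G)\le d/\log d$ whenever $d_1\le d=o(n)$. For $d\ge d_1$, part (i) thus follows from Theorem \ref{thm:main}. For $d<d_1$, monotonicity gives $\chi(\overline G)\le d_1$ \whp, while the minrank is at least $1$.

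\smallskip\noindent
\emph{Case 2: $\ell^9/n\le p<1/2$.}
Put $\sigma=2\ell/\lambda$, and let $r\ge2$ be as in Lemma \ref{lem:upper}. Then $r\le\sigma\le(1+o(1))(r+1)$, and \whp{}
\begin{equation}\label{eq:sandwich}
(1-o(1))\frac n\sigma\le\minrank_\F(G)\le\chi(\overline G)\le(1+o(1))\frac nr
\end{equation}
for all $\F$. We always have $r/\sigma\ge2/3-o(1)$. Moreover, $r/\sigma\to1$ if $\sigma\to\infty$ or $\sigma\to2$, and these are the situations in (ii) and (iii).

\smallskip\noindent
\emph{Case 3: $p<\ell^9/n$ and $np\to\infty$.}
The independence number of $G$ is \whp{} $o(n)$, so a maximal matching misses $o(n)$ vertices. Hence $\chi(\overline G)\le(1/2+o(1))n$, which matches Theorem \ref{thm:main}.

\smallskip\noindent
\emph{Case 4: $np\to\gamma<\infty$.}
Changing $o(n)$ edges changes both parameters by $o(n)$, so we may assume that $p=\gamma/n$. As long as the current graph has a vertex of degree at most $1$, select one and delete it together with its neighbor, if any. Suppose that this takes $t$ steps and leaves the vertex set $W$. Karp and Sipser \cite{KS} (see also \cite{AFP}) proved that \whp{} $G[W]$ has a matching missing only $o(n)$ vertices. Thus
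\[
\chi(\overline G)\le t+|W|/2+o(n).
\]
The $t$ selected vertices are pairwise nonadjacent and have no neighbors in $W$. If $\gamma\ge1$, then \eqref{eq:hereditary} holds with $w=2+o(1)$. By monotonicity, the same bound holds for $\gamma<1$. So \whp, for all $\F$,
\[
\minrank_\F(G)\ge t+\minrank_\F(G[W])\ge t+|W|/2-o(n).
\]
As $t+|W|/2\ge n/2$, the result follows.
\end{proof}

\section{Geometric Representations of Random Graphs}\label{sec:geom}
The reductions in \cite[Section 4]{ABGMM} for the following representations lose only additive constants, so they now give asymptotic formulas.

\subsection{Orthogonal representations}
An orthogonal representation of $G$ in $\mathbb R^t$ consists of nonzero vectors, one for each vertex, such that distinct nonadjacent vertices receive orthogonal vectors. Its Gram matrix fits $G$, so $t\ge\minrank_{\mathbb R}(G)$. Conversely, we can attain $t=\chi(\overline G)$ by using one standard basis vector for each clique of a partition. Theorem \ref{thm:chi}(ii) therefore gives the leading constant in Knuth's problem \cite{Kn}.

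\begin{theorem}
If $n(1-p)\to\infty$ and $p\ge n^{-o(1)}$, then \whp{} the least dimension of an orthogonal representation of $G(n,p)$ is
\[
(1+o(1))\frac{n\log(1/p)}{2\log(n(1-p))}.
\]
\end{theorem}

\subsection{Unit distances and touching spheres}
A representation of $G$ by touching spheres in $\mathbb R^t$ consists of centers $u_i\in\mathbb R^t$ and radii $r_i>0$ such that $\|u_i-u_j\|=r_i+r_j$ for every edge $ij$. It is a unit distance representation if all radii equal $1/2$. As in the constructions of \cite{ABGMM}, nonadjacent vertices may receive the same center. The matrix with entries $(r_i+r_j)^2-\|u_i-u_j\|^2$ fits $\overline G$ and has rank at most $t+3$. On the other hand, placing the color classes of $G$ at the vertices of a regular simplex gives a unit distance representation with $t=\chi(G)-1$. Applying Theorem \ref{thm:chi}(ii) to $\overline G$ proves the following.

\begin{theorem}
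If $np\to\infty$ and $1-p\ge n^{-o(1)}$, then \whp{} the least dimension of a unit distance representation of $G(n,p)$ is
\[
(1+o(1))\frac{n\log(1/(1-p))}{2\log(np)}.
\]
The same holds for representations by touching spheres.
\end{theorem}

\section{Concluding Remarks and Open Problems}\label{sec:conclusion}
\begin{itemize}
\item
We expect that $\minrank_\F(G)=(1+o(1))\chi(\overline G)$ \whp{} whenever $n(1-p)\to\infty$, but we have not proved this for $p=n^{-\alpha+o(1)}$ with $0<\alpha<1$. If $2/\alpha$ is not an integer, then \eqref{eq:sandwich} gives
\[
\frac\alpha2-o(1)\le\frac{\minrank_\F(G)}n\le\frac1{\lfloor2/\alpha\rfloor}+o(1).
\]
The bounds in \eqref{eq:sandwich} do agree when $(\ell^9/n)^{2/r}\le p\le n^{-2/r+o(1)}$ for a fixed integer $r\ge2$. The simplest open case is whether the minrank is $(1/2+o(1))n$ for $2/3<\alpha<1$.

\item
For $G=G(n,1/2)$, our results show that $n/\minrank_\F(G)$ and $n/\chi(\overline G)$ \whp{} differ by $O(\log\log n)$. It would be interesting to know whether this difference is bounded, or even tends to zero.
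\end{itemize}

\end{document}
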